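\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{remark}[lemma]{Remark}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremintro}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\dep}{\operatorname{dp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\IC}{\operatorname{IC}}

\begin{document}

\title[On the constant term of $q$-characters]{On the constant term of $q$-characters and the Frenkel--Reshetikhin connectedness conjecture}
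\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frenkel and Reshetikhin organized the monomials in the $q$-character of a simple module over a quantum affine algebra $U_q(\widehat{\g})$ into a colored graph, and conjectured that this graph is connected. We show that the conjecture fails for every simple Lie algebra $\g$ other than $\mathfrak{sl}_2$, and that the number of connected components is unbounded.

The obstruction is the constant term. In each of these types we find a non-trivial simple module whose $q$-character contains the monomial $1$, which is necessarily an isolated vertex. For $\mathfrak{sl}_4$ we give the highest monomial of such a module.

The proof exhibits a monomial in a quantum group of type $A$ that lies outside the canonical basis. A generalized Schur--Weyl duality functor then transfers the resulting inequality of multiplicities to all Lie types.
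\end{abstract}

\maketitle

\section{Introduction}

The $q$-character of a finite-dimensional module over a quantum affine algebra is tightly constrained by its restrictions to the subalgebras of rank one. In the paper that introduced the invariant, Frenkel and Reshetikhin \cite[Section 5.3]{FR} attached to each simple module $V$ an oriented colored graph $\Gamma_V$ on the monomials of $\chi_q(V)$, reminiscent of a crystal graph. They conjectured that $\Gamma_V$ is always connected.

The work of Frenkel and Mukhin \cite{FM} confirms this for fundamental modules, and more generally when $\chi_q(V)$ has a single dominant monomial. Outside that class, Nakai and Nakanishi \cite{NN} showed that the Frenkel--Mukhin algorithm, which descends from the highest monomial, may miss some monomials. Connectedness is a weaker requirement, since a path may follow arrows in both directions.

This work settles two related questions:
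\begin{itemize}
\item We determine the Lie types in which the connectedness conjecture holds (Theorem \ref{thm:A}).
\item We determine the Lie types in which the constant term of the $q$-character counts the trivial composition factors of a module (Theorem \ref{thm:B}).
\end{itemize}

\subsection{Setup}

Let $\g$ be a complex simple Lie algebra with set of Dynkin nodes $I$, and let $q\in\C^\times$ be transcendental. We write $\mathcal{C}_\g$ for the monoidal category of finite-dimensional type $1$ modules over the untwisted quantum affine algebra $U_q(\widehat\g)$, and $\one$ for its unit, the trivial module.

\subsubsection{The graph of a $q$-character}

The $q$-character $\chi_q$ is an injective ring homomorphism from the Grothendieck ring of $\mathcal{C}_\g$ to $\Z[Y_{i,a}^{\pm1}]_{i\in I,\,a\in\C^\times}$. The coefficients of $\chi_q(V)$ are the dimensions of the joint generalized eigenspaces of the Cartan currents on $V$. Certain monomials $A_{i,a}$ take the role of the simple roots. Here $A_{i,a}$ is the product of $Y_{i,aq_i^{-1}}Y_{i,aq_i}$ with a monomial in the variables of the other nodes.

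For $i\in I$, let $U_i$ be the subalgebra generated by the Drinfeld generators $x^\pm_{i,r}$ and all Cartan currents. A simple $U_i$-subquotient of $V$ has a character, which is a partial sum of $\chi_q(V)$. When the variables $Y_{j,a}$ with $j\neq i$ are set to $1$, that character becomes the $q$-character of a simple $U_{q_i}(\widehat{\mathfrak{sl}}_2)$-module (see \cite[Section 3]{FM}).

The vertices of $\Gamma_V$ are the monomials that appear in $\chi_q(V)$. We draw an arrow $M\to MA_{i,a}^{-1}$ of color $i$ when both monomials appear in the character of one simple $U_i$-subquotient of $V$. Other rules for drawing arrows are discussed in Remark \ref{rem:variants}.

\begin{theoremintro}\label{thm:A}
The graph $\Gamma_V$ is connected for every simple module $V\in\mathcal{C}_\g$, if and only if $\g=\mathfrak{sl}_2$.

For any other $\g$, the number of connected components of $\Gamma_V$ is unbounded as $V$ ranges over the simple modules.
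\end{theoremintro}

\subsection{The constant term}

We write $\ct(V)$ for the coefficient of the monomial $1$ in $\chi_q(V)$. Each trivial composition factor contributes to it, so that $\ct(V)\geq[V:\one]$.

The constant term has been studied in connection with Dorey's fusing rule. Chari and Pressley \cite{CP96} related that rule to invariants in products of three fundamental modules. In simply-laced types, Young and Zegers \cite{YZ} showed that the same rule decides when such a product has a non-zero constant term. For longer products the two counts diverge.

\begin{theoremintro}\label{thm:B}
If $\g=\mathfrak{sl}_2$, then $\ct(V)=[V:\one]$ holds for all $V\in\mathcal{C}_\g$.

If $\g\neq\mathfrak{sl}_2$, there is a tensor product $V$ of $24$ fundamental modules with $\ct(V)>[V:\one]$. In particular, the monomial $1$ appears in the $q$-character of a non-trivial simple module.
\end{theoremintro}

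By the first part of the theorem, no arrow of $\Gamma_V$ meets the vertex $1$. Thus the second part produces a disconnected graph.

\subsubsection{Example}

For general $\g$, our proof locates the simple module only as a composition factor of $V$. In type $A_3$ we can name one.

\begin{theoremintro}\label{thm:C}
The $q$-character of the simple $U_q(\widehat{\mathfrak{sl}}_4)$-module with highest monomial
\[
Y_{2,q^3}\,Y_{1,q^6}\,Y_{3,q^6}\,Y_{2,q^7}\,Y_{2,q^9}\,Y_{1,q^{10}}\,Y_{3,q^{10}}\,Y_{2,q^{13}}
\]
contains the monomial $1$. Hence, its graph is disconnected.
\end{theoremintro}

This is the product of the highest monomial $Y_{2,q^3}Y_{1,q^6}Y_{3,q^6}Y_{2,q^9}$ of Leclerc's imaginary module \cite{Le} with that of its dual.

\subsection{Monomials and the canonical basis}

Nakajima \cite{Na04} pointed out an analogy between the dominant part of a $q$-character and monomial bases of quantum groups. In type $A$ it was made exact by Gurevich and Vargulevich \cite{GV}, who identified the dominant coefficients with certain \emph{reciprocal multiplicities} of affine Hecke algebra modules. For $\mathfrak{sl}_N$, the monomial $1$ corresponds to multisegments all of whose segments have length $N$. We use their theorem in the proof of Theorem \ref{thm:C}.

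Each such multisegment gives a monomial in a quantum group, and the issue is whether this monomial belongs to the canonical basis. That property is governed by a quadratic form of Lusztig \cite{Lu93} (see also Reineke \cite{Re}). In Section \ref{sect:monomials} we find a non-trivial zero of the form for $N=3$ and for $N=4$.

To reach all Lie types, we use the duality functors of Kang, Kashiwara and Kim \cite{KKK} and the duality data of Kashiwara, Kim, Oh and Park \cite{KKOP}. We do not need the full $q$-characters of the modules that these functors produce. Three monomials of each fundamental factor suffice to bound the constant term from below.

\section{Preliminaries}

\subsection{Multisegments}

A \emph{segment} is a pair of integers $[a,b]$ with $a\leq b$. Its length is $b-a+1$. A \emph{multisegment} $\m$ is a finite formal sum of segments. Given formal symbols $\{\alpha_a\}_{a\in\Z}$, we set $\supp([a,b])=\alpha_a+\ldots+\alpha_b$, and extend the support additively.

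For $N\geq2$ and a finitely supported sequence $c=(c_j)_{j\in\Z}$ of non-negative integers, we write
\[
\m_c=\sum_j c_j\,[j,j+N-1]\;,\qquad \beta_c=\supp(\m_c)=\sum_a b_a\alpha_a\;,\qquad b_a=\sum_{r=1}^N c_{a-r+1}\;.
\]
The sequence $c$ is recovered recursively from $(b_a)$. Hence, $\m_c$ is the only multisegment of support $\beta_c$ whose segments all have length $N$.

\subsection{Quiver Hecke algebras of type $A$}\label{sect:klr}

For $\beta=\sum_a b_a\alpha_a$, let $R(\beta)$ be the quiver Hecke algebra of type $A$ over $\C$ \cite{KL}. We consider its finite-dimensional graded modules and disregard grading shifts. By \cite{BK}, they may also be viewed as modules over an affine Hecke algebra.

A module $L$ is the direct sum of its weight spaces $e(w)L$, where $w$ runs over the words in which each integer $a$ appears $b_a$ times. The induction product $\circ$ is exact, and is commutative on the level of the Grothendieck group. We write $L[a,b]$ for the one-dimensional module of weight $(a,a+1,\ldots,b)$, and $L(a)=L[a,a]$.

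\subsubsection{Zelevinsky classification}

Order the segments of $\m=\Delta_1+\ldots+\Delta_k$ so that their right endpoints weakly decrease. The product of the corresponding segment modules has a unique simple quotient $Z(\m)$. The map $\m\mapsto Z(\m)$ is a bijection from the multisegments of support $\beta$ to the simple $R(\beta)$-modules (\cite{Ze}, \cite[Section 4]{KKK}). We record three standard properties.
\begin{enumerate}
\item[(Z1)] If $[a,b]$ has the largest right endpoint in $\m$, then $Z(\m)$ is a quotient of $L[a,b]\circ Z(\m-[a,b])$.
\item[(Z2)] If all right endpoints in $\m$ are at most $b$, then $Z(\m)\circ L(d)$ is simple for $d\geq b+2$.
\item[(Z3)] For $\beta\neq0$, each simple $R(\beta)$-module $L$ is the image of a homomorphism $L'\circ L(b)\to L(b)\circ L'$, for some $b$ and some simple $L'$. For $L=L[a,b]$ with $a<b$, one may take $L'=L[a,b-1]$.
\end{enumerate}
For (Z3), write $L$ as a quotient of some $L'\circ L(b)$ and apply the main theorem of \cite{KKKO}.

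\subsubsection{Principal series}

Let $M(\beta)$ be the product of $b_a$ copies of each $L(a)$, in any fixed order. Every simple $R(\beta)$-module is a composition factor of $M(\beta)$. By the shuffle formula for induction,
\begin{equation}\label{eq:principal}
\dim e(w)M(\beta)=\prod_a b_a!
\end{equation}
holds for each word $w$ as above.

\section{Monomials outside the canonical basis}\label{sect:monomials}

\subsection{Reciprocal multiplicities}

Fix $N$ and $c$. Let $w_c$ be the concatenation of the words
\[
j^{\,c_j}\,(j+1)^{c_j}\cdots(j+N-1)^{c_j}\;,
\]
taken in decreasing order of $j$. For an $R(\beta_c)$-module $L$, we set
\[
h_c(L)=\frac{\dim e(w_c)L}{\prod_j (c_j!)^N}\;.
\]
In the terminology of \cite{GV}, where words and products are read in the opposite direction, this is the reciprocal multiplicity of $L$ at $\m_c$.

The module $Z(\m_c)$ is a quotient of the product of the simple modules $L[j,j+N-1]^{\circ c_j}$. By adjunction, its restriction contains their outer tensor product, so that $h_c(Z(\m_c))>0$. From \eqref{eq:principal} we obtain
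\begin{equation}\label{eq:sum}
\sum_{L\text{ simple}}[M(\beta_c):L]\cdot h_c(L)=D_c\;,\qquad D_c:=\prod_a\frac{b_a!}{c_a!\,c_{a-1}!\cdots c_{a-N+1}!}\;.
\end{equation}

\subsubsection{Varieties of flags}

Take vector spaces $V_a=\bigoplus_{r=1}^N V_{a,r}$ with $\dim V_{a,r}=c_{a-r+1}$. The group $G=\prod_a GL(V_a)$ acts on $E=\bigoplus_a\Hom(V_a,V_{a+1})$. Its orbits $\OO_\m$ are indexed by the multisegments of support $\beta_c$.

The summand $V_{a,r}$ stands for the block of letters $a$ in $w_c$ that comes from $j=a-r+1$. The block of $V_{a,r}$ precedes that of $V_{a+1,s}$ exactly when $r<s$. Let $P<G$ be the stabilizer of all the subspaces $\bigoplus_{s\geq r}V_{a,s}$, and put
\[
E_c=\Big\{x\in E\;:\;x(V_{a,r})\subseteq\bigoplus_{s>r}V_{a+1,s}\ \text{ for all }a,r\Big\}\;,\qquad \widetilde E=G\times_P E_c\;.
\]
The variety $\widetilde E$ is smooth and irreducible, and the action map $\pi:\widetilde E\to E$ is projective. The complex $\pi_*\C[\dim\widetilde E]$ is Lusztig's realization \cite{Lu90} of the divided power monomial given by $w_c$. We use the following form of the categorification of the canonical basis.

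\begin{proposition}[\cite{Ar,LNT,VV}]\label{prop:categ}
The complex $\pi_*\C[\dim\widetilde E]$ is a direct sum of shifts of the complexes $\IC(\OO_\m)$. The total number of shifts of $\IC(\OO_\m)$ that appear equals $h_c(Z(\m))$.
\end{proposition}

\subsubsection{The defect}

A $G$-orbit on $G/P\times G/P$ is given by a tuple $\mathbf{M}=(M_a)_a$ of $N\times N$ matrices of non-negative integers, in which the $r$-th row and the $r$-th column of $M_a$ both sum to $c_{a-r+1}$. Namely, $V_a$ has a basis adapted to both flags, and $M_a(r,r')$ of its vectors have level $r$ in the first flag and level $r'$ in the second.

Let $Z_{\mathbf M}$ be the part of $\widetilde E\times_E\widetilde E$ that lies over this orbit. It is disjoint from the diagonal, unless all $M_a$ are diagonal matrices. We define a pairing and the \emph{defect} of $\mathbf M$ by
\[
\langle M,M'\rangle=\sum_{r<s,\ r'\geq s'}M(r,r')\,M'(s,s')\;,\qquad
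\delta(\mathbf M)=\sum_a\big(\langle M_a,M_{a+1}\rangle-\langle M_a,M_a\rangle\big)\;.
\]
The following lemma is the part of the criterion of \cite{Lu93,Re} that we need.

\begin{lemma}\label{lem:defect}
\begin{enumerate}
\item The variety $Z_{\mathbf M}$ is irreducible, of dimension $\dim\widetilde E-\delta(\mathbf M)$.
\item If $\delta(\mathbf M)\leq0$ for a non-diagonal $\mathbf M$, then $[M(\beta_c):Z(\m_c)]<D_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $P,P'$ be the stabilizers of two flags in position $\mathbf M$. In an adapted basis, the matrix unit that takes a vector of levels $(s,s')$ to one of levels $(r,r')$ lies in the Lie algebra of $P'$, and not in that of $P$, exactly when $r'\geq s'$ and $r<s$. Thus the orbit has dimension $\dim G/P+\sum_a\langle M_a,M_a\rangle$.

The variety $Z_{\mathbf M}$ is a vector bundle over the orbit. Its fiber is spanned by the matrix units from levels $(r,r')$ in $V_a$ to levels $(s,s')$ in $V_{a+1}$, with $r<s$ and $r'<s'$. The rank of the bundle is therefore $\dim E_c-\sum_a\langle M_a,M_{a+1}\rangle$.

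(2) By Proposition \ref{prop:categ} the numbers $h_c(L)$ are integers, and we know that $h_c(Z(\m_c))\geq1$. All multiplicities in \eqref{eq:sum} are positive. Hence, it is enough to exclude the case $\sum_L h_c(L)=1$.

In that case, the self-dual complex $\pi_*\C[\dim\widetilde E]$ equals $\IC(\OO_{\m_c})$. Comparing stalks, we see that the fibers of $\pi$ over $\OO_{\m_c}$ are points, and that $2\dim\pi^{-1}(x)+\dim Gx<\dim\widetilde E$ for any other $x$ in the image. The complement of the diagonal in $\widetilde E\times_E\widetilde E$ then has dimension less than $\dim\widetilde E$. This contradicts (1).
\end{proof}

\subsection{Segments of length three}

\begin{proposition}\label{prop:three}
Let $N=3$ and $(c_1,\ldots,c_6)=(1,1,1,2,2,1)$, with all other $c_j$ equal to zero. Then $(b_1,\ldots,b_8)=(1,2,3,4,5,5,3,1)$, and
\[
[M(\beta_c):Z(\m_c)]<D_c\;.
\]
\end{proposition}

\begin{proof}
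We describe each matrix $M_a$ by listing the position $(r,r')$, written as $rr'$, exactly $M_a(r,r')$ times.
\[
\begin{array}{c|c|l|c|c}
a&(c_a,c_{a-1},c_{a-2})&M_a&\langle M_a,M_a\rangle&\langle M_a,M_{a+1}\rangle\\ \hline
1&(1,0,0)&11&0&0\\
2&(1,1,0)&11,\ 22&0&2\\
3&(1,1,1)&13,\ 22,\ 31&3&3\\
4&(2,1,1)&12,\ 13,\ 21,\ 31&5&5\\
5&(2,2,1)&12,\ 12,\ 21,\ 21,\ 33&4&4\\
6&(1,2,2)&12,\ 21,\ 23,\ 32,\ 33&4&3\\
7&(0,1,2)&23,\ 32,\ 33&2&1\\
8&(0,0,1)&33&0&0
\end{array}
\]
The row and column sums of $M_a$ are as prescribed by the second column. Each of the last two columns sums to $18$. Thus $\delta(\mathbf M)=0$, and Lemma \ref{lem:defect} applies.
\end{proof}

\subsection{Segments of length four}

This subsection is needed only for Theorem \ref{thm:C}. We take $N=4$ and $c_1=c_2=c_3=c_4=1$, with all other $c_j$ equal to zero.

Each $M_a$, for $1\leq a\leq7$, is now the graph $\{(r,\sigma_a(r))\}$ of a permutation $\sigma_a$ of the set $\{r:\max(1,a-3)\leq r\leq\min(4,a)\}$. We extend $\sigma_a$ by the identity to an element of $S_4$, which does not affect the pairings. The number $\langle\sigma,\sigma\rangle=\inv(\sigma)$ counts inversions. Permutations are written in one-line notation.

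\begin{lemma}\label{lem:semismall}
We have $\delta(\mathbf M)\geq0$ for all $\mathbf M$. In other words, $\pi$ is semismall.
\end{lemma}

\begin{proof}
Put $\dep(\tau)=\sum_r\max(\tau(r)-r,0)=\frac12\sum_r|\tau(r)-r|$. For all $\tau,\rho\in S_4$,
\begin{equation}\label{eq:depth}
\langle\tau,\rho\rangle=\sum_r\#\{s>r:\rho(s)\leq\tau(r)\}\geq\dep(\tau)
\end{equation}
holds term by term. When $\rho=1432$, the $r$-th term exceeds its lower bound whenever $r,\tau(r)\in\{2,3\}$.

Now take $\tau=\sigma_4$. Set $\epsilon=1$ if $\tau(\{2,3\})=\{1,4\}$, and $\epsilon=0$ otherwise. We write $\delta(\mathbf M)=\delta_++\delta_--\inv(\tau)$, where
\[
\delta_+=\sum_{a=4}^6\langle\sigma_a,\sigma_{a+1}\rangle-\inv(\sigma_5)-\inv(\sigma_6)\;,\qquad
\delta_-=\sum_{a=1}^3\langle\sigma_a,\sigma_{a+1}\rangle-\inv(\sigma_2)-\inv(\sigma_3)\;.
\]
A permutation that fixes $1$ satisfies $\dep=\inv$, except for $1432$, which has $\dep=\inv-1$. Since $\sigma_6\neq1432$, the inequality \eqref{eq:depth} and the observation after it give $\delta_+\geq\dep(\tau)-\epsilon$.

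The symmetry $(a,r)\mapsto(8-a,5-r)$ exchanges $\delta_+$ with $\delta_-$, and preserves $\dep(\tau)$ and $\epsilon$. Hence,
\[
\delta(\mathbf M)\geq2\dep(\tau)-\inv(\tau)-2\epsilon\;.
\]
The Diaconis--Graham inequality \cite{DG} states that $2\dep(\tau)-\inv(\tau)\geq4-k$, where $k$ is the number of cycles of $\tau$. If $\epsilon=1$, then $\tau$ has no fixed points, so that $k\leq2$. The claim follows in both cases.
\end{proof}

\begin{proposition}\label{prop:four}
We have $h_c(Z(\m'))>0$ for the multisegment
\[
\m'=[1,2]+[2,4]+[3,3]+[3,4]+[4,5]+[5,5]+[4,6]+[6,7]\;.
\]
\end{proposition}

\begin{proof}
Take $\sigma_3=3214$, $\sigma_4=2143$, $\sigma_5=1432$, and let the other $\sigma_a$ be trivial. The pairing $\langle\sigma_a,\sigma_{a+1}\rangle$ equals $2$ for $2\leq a\leq5$ and vanishes otherwise. There are $3+2+3$ inversions. Thus $\delta(\mathbf M)=0$.

Let $v_{a,r}$ be the adapted basis vector of levels $(r,\sigma_a(r))$. The fiber of the bundle $Z_{\mathbf M}$ is spanned by the matrix units $v_{a,r}\mapsto v_{a+1,s}$ with $r<s$ and $\sigma_a(r)<\sigma_{a+1}(s)$. They fall into four groups, which involve disjoint sets of vectors:
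\[
\begin{array}{l}
v_{1,1}\mapsto v_{2,2}\;;\\
v_{2,1}\mapsto v_{3,2}\;,\quad v_{3,1},v_{3,2}\mapsto v_{4,3}\;,\quad v_{3,2},v_{3,3}\mapsto v_{4,4}\;;\\
v_{4,1}\mapsto v_{5,2},v_{5,3}\;,\quad v_{4,2}\mapsto v_{5,3},v_{5,4}\;,\quad v_{5,3}\mapsto v_{6,4}\;;\\
v_{6,3}\mapsto v_{7,4}\;.
\end{array}
\]
For generic coefficients, all maps and their compositions within each group have maximal rank. The four groups therefore have types $[1,2]$, $[2,4]+[3,4]+[3,3]$, $[4,6]+[4,5]+[5,5]$ and $[6,7]$. It follows that $\OO_{\m'}$ is dense in the image of $Z_{\mathbf M}$ in $E$.

Since $\dim Z_{\mathbf M}=\dim\widetilde E$, we have $2\dim\pi^{-1}(x)+\dim\OO_{\m'}\geq\dim\widetilde E$ for $x\in\OO_{\m'}$. Thus $\OO_{\m'}$ is a relevant stratum of the semismall map $\pi$. By \cite{BM}, the closure of each relevant stratum is the support of a simple summand of $\pi_*\C[\dim\widetilde E]$. We conclude by Proposition \ref{prop:categ}.
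\end{proof}

\section{Modules over quantum affine algebras}

\subsection{Rank one}

\begin{lemma}\label{lem:rankone}
Let $W$ be a simple $U_q(\widehat{\mathfrak{sl}}_2)$-module, and let $\Sigma\subseteq\C^\times$ be a union of cosets of $q^{2\Z}$. If one monomial of $\chi_q(W)$ involves no variable $Y_a$ with $a\in\Sigma$, then none of its monomials involves such a variable.

In particular, $\ct(W)=0$ unless $W$ is trivial.
\end{lemma}

\begin{proof}
By \cite{CP91}, $W$ is a tensor product of evaluation modules whose strings are pairwise in general position. Suppose that some of these strings lie in a coset $\eta q^{2\Z}\subseteq\Sigma$. We introduce independent variables $Q_k$, and substitute $Y_{\eta q^{2k}}=Q_k/Q_{k+1}$.

To a string $\{\eta q^{2k}:l\leq k\leq r-2\}$ we attach the interval $[l,r]$, so that $r-l\geq2$. The $q$-character of its evaluation module (\cite[Section 4]{FR}) becomes
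\begin{equation}\label{eq:string}
\sum_{k=l}^{r-1}\frac{Q_l\,Q_r}{Q_k\,Q_{k+1}}\;.
\end{equation}
General position means that no two of the intervals satisfy $l<l'<r<r'$.

Choose an interval $[l,r]$ that is minimal under inclusion. None of the intervals has an endpoint strictly between $l$ and $r$. Hence, no $Q_k$ with $l<k<r$ appears in a numerator of any factor. Yet each term of \eqref{eq:string} for the chosen interval has such a variable in its denominator. Thus every monomial of $\chi_q(W)$ involves a variable from the coset.
\end{proof}

\begin{corollary}\label{cor:isolated}
For any $\g$, no arrow of $\Gamma_V$ meets the monomial $1$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:rankone}, a simple $U_i$-subquotient whose character contains $1$ is one-dimensional.
\end{proof}

\begin{remark}\label{rem:variants}
One may instead draw an arrow $M\to MA_{i,a}^{-1}$ whenever the exponent of $Y_{i,aq_i^{-1}}$ in $M$ exceeds that of $Y_{i,aq_i}$. These exponents agree both for $M=1$ and for $M=A_{i,a}$. Thus the vertex $1$ is isolated under this rule as well, and the same modules are counterexamples.

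Nakajima \cite{Na01} uses a modified graph, in which any two monomials with ratio $A_{i,a}$ are joined. That graph is connected for every simple module. Indeed, by \cite[Section 3]{MY} the generators $x^\pm_{i,r}$ send the eigenspace of $M$ into the sum of the eigenspaces of the monomials $MA_{i,a}^{\pm1}$, so that each component spans a submodule.
\end{remark}

\subsection{Fundamental modules}

From now on, fundamental modules are taken with highest monomials of the form $Y_{i,q^p}$, $p\in\Z$. For such a module $X$, we write $Y(X)=Y_{i,q^p}$ and $p(X)=p$.

The category $\mathcal C_\g$ is rigid. We write $\DD V$ for the dual with evaluation map $V\otimes\DD V\to\one$, so that
\begin{equation}\label{eq:rigid}
\Hom(W,\DD V)\cong\Hom(V\otimes W,\one)\cong\Hom(V,\DD^{-1}W)\;.
\end{equation}
Duals of fundamental modules are fundamental. Passing to the opposite coproduct does not change $q$-characters, and we use the coproduct for which $p(\DD X)>p(X)$. The following facts hold for fundamental modules $X,X'$.
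\begin{enumerate}
\item[(F1)] The monomial $Y(\DD X)^{-1}$ appears in $\chi_q(X)$ \cite[Section 6]{FM}.
\item[(F2)] Only variables $Y_{j,q^s}$ with $s\geq p(X)$ appear in $\chi_q(X)$. Each monomial other than $Y(X)$ is \emph{right-negative}: its variables with the largest $s$ have negative exponents \cite[Section 6]{FM}.
\item[(F3)] If $p(X)\geq p(X')$, then $X\otimes X'$ is generated by the product of the highest weight vectors \cite{Ch,Ka}.
\end{enumerate}
A product of right-negative monomials is right-negative.

\subsubsection{$R$-matrices}

Let $\dd(X,X')$ be the sum of the orders of the poles of the normalized $R$-matrices at $X\otimes X'$ and at $X'\otimes X$. This number is symmetric and invariant under $\DD$. It vanishes exactly when $X\otimes X'$ is simple, which is the case for $X'=X$ (see \cite[Section 2]{KKOP}). The main theorem of \cite{KKKO} gives the following.
\begin{enumerate}
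\item[(F4)] If $V$ is simple and $X$ is fundamental, then $V\otimes X$ has a simple head. The image of any non-zero homomorphism $V\otimes X\to X\otimes V$ is isomorphic to that head.
\end{enumerate}
The papers \cite{KKK,KKKO,KKOP} work over an algebraic closure of a field of rational functions over $\C$. That field is isomorphic to $\C$ by an isomorphism that takes the variable to our $q$.

\section{Transfer through Schur--Weyl duality}

Throughout this section we assume that $\g\neq\mathfrak{sl}_2$.

\subsection{A chain of fundamental modules}

\begin{proposition}\label{prop:chain}
There are fundamental modules $\{X_a\}_{a\in\Z}$ in $\mathcal C_\g$ that satisfy the following, for all $a,b\in\Z$.
\begin{enumerate}
\item $\dd(X_a,X_b)=1$ if $|a-b|=1$, and $\dd(X_a,X_b)=0$ otherwise.
\item $X_{a+3}\cong\DD^2X_a$.
\item The head of $X_a\otimes X_{a+1}$ is $\DD^{-1}X_{a+2}\cong\DD X_{a-1}$.
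\end{enumerate}
\end{proposition}

\begin{proof}
We recall the results of \cite[Sections 4 and 6]{KKOP}, see also \cite{FO}. A simply-laced Dynkin diagram is attached to $\g$. It is the diagram of $\g$ in types $ADE$, and is $A_{2n-1}$, $D_{n+1}$, $E_6$, $D_4$ in types $B_n$, $C_n$, $F_4$, $G_2$, respectively. A choice of a Q-datum provides a strong duality datum, and with it an exact monoidal functor $F$ from modules over the quiver Hecke algebras of that diagram to $\mathcal C_\g$. For each positive root, $F$ sends the cuspidal simple module of that weight to a fundamental module. For simple modules $L,L'$, we have
\begin{equation}\label{eq:kkop}
\dd(\DD^kF(L),F(L'))=0\quad(|k|\geq2)\;,\qquad \dd(\DD F(L),F(L'))=\widetilde\Lambda(L,L')\;.
\end{equation}
Here, $\widetilde\Lambda(L(i),L)$ and $\widetilde\Lambda(L,L(i))$ are the largest numbers of letters $i$ with which a weight of $L$ begins and ends, respectively. Moreover, $\dd(F(L(i)),F(L(j)))=1$ for adjacent nodes $i,j$.

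Since $\g\neq\mathfrak{sl}_2$, the diagram has two adjacent nodes. The cuspidal module for the sum of their simple roots is one-dimensional. We label the nodes as $1,2$, so that its weight is $(1,2)$, and let $T$ be its image under $F$. Put $X_1=F(L(1))$ and $X_2=F(L(2))$. Then $X_1,X_2,T$ are fundamental, $T$ is a quotient of $X_1\otimes X_2$, and $\dd(X_1,X_2)=1$.

We set $X_3=\DD T$, and define the remaining $X_a$ by (2). Each $X_a$ is of the form $\DD^kX_1$ or $\DD^kX_2$ with $k$ even, or $\DD^kT$ with $k$ odd. By \eqref{eq:kkop}, $\dd$ vanishes on the pairs whose exponents $k$ differ by at least $2$. Up to the shift $a\mapsto a+3$, the pairs whose exponents differ by $1$ are covered by
\[
\dd(X_3,X_i)=\dd(\DD T,X_i)=\delta_{i,2}\;,\qquad \dd(X_{3+i},X_3)=\dd(\DD X_i,T)=\delta_{i,1}\qquad(i=1,2)\;.
\]
This proves (1).

By \eqref{eq:rigid} and (2), we have
\[
\Hom(X_a\otimes X_{a+1}\otimes X_{a+2},\one)\cong\Hom(X_{a+1}\otimes X_{a+2},\DD X_a)\cong\Hom(X_{a+1}\otimes X_{a+2}\otimes X_{a+3},\one)\;.
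\]
The first space is non-zero for $a=1$, hence for all $a$. Now (3) follows from (F4).
\end{proof}

For $\g=\mathfrak{sl}_3$, such a chain is formed by the natural modules at the parameters $q^{2a}$. Periodic families of this kind are studied in \cite[Section 4]{KKK} and \cite{KKOP2}. The first two parts of the next proposition follow the arguments there.

\subsection{Trivial composition factors}

We apply the construction of \cite[Section 3]{KKK} to the modules $X_a$, with $a$ in a sufficiently large finite interval. By Proposition \ref{prop:chain}(1), the associated quiver is of finite type $A$. We obtain an exact functor $\FF$ from modules over the algebras $R(\beta)$ of Section \ref{sect:klr} to $\mathcal C_\g$, which satisfies
\[
\FF(L(a))\cong X_a\;,\qquad \FF(L\circ L')\cong\FF(L)\otimes\FF(L')\;.
\]

\begin{proposition}\label{prop:functor}
\begin{enumerate}
\item For a simple module $L$, the module $\FF(L)$ is simple or zero.
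\item If $\FF(L[a,b])$ is non-zero, then $[a,b]$ has length $1$, $2$ or $3$, and the module is $X_b$, $\DD^{-1}X_{b+1}$ or $\one$, respectively.
\item If $\FF(Z(\m))\cong\one$, then all segments of $\m$ have length $3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By (Z3) and exactness, $\FF(L)$ is the image of a homomorphism $\FF(L')\otimes X_b\to X_b\otimes\FF(L')$. By induction and (F4), it is either zero or the simple head of $\FF(L')\otimes X_b$.

(2) For lengths $2$ and $3$, this follows from the last sentence and Proposition \ref{prop:chain}(3). The module $\FF(L[a,a+3])$ is a quotient of both $X_a\otimes\FF(L[a+1,a+3])$ and $\FF(L[a,a+2])\otimes X_{a+3}$. Thus it is a quotient of each of the non-isomorphic simple modules $X_a$ and $X_{a+3}$, and must vanish. The module of a longer segment is a quotient of a product that has $L[a,a+3]$ as a factor.

(3) We use induction on the number of segments. Let $[a,b]$ have the largest right endpoint in $\m$, and write $S=\FF(L[a,b])$ and $W=\FF(Z(\m-[a,b]))$. By (Z1), $\one$ is a quotient of $S\otimes W$. Hence both factors are simple, and $W\cong\DD S$. By (Z2) and (1), the products $W\otimes X_{b+2}$ and $W\otimes X_{b+3}$ are simple.

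If $[a,b]$ had length $1$, then $W\otimes X_{b+3}\cong\DD X_b\otimes\DD^2X_b$ would have a trivial proper quotient. If it had length $2$, then $W\otimes X_{b+2}\cong X_{b+1}\otimes X_{b+2}$ would be reducible. Thus the length is $3$. Then $S\cong\one$ and $W\cong\one$, and the induction hypothesis applies.
\end{proof}

\subsection{A lower bound for the constant term}

\begin{lemma}\label{lem:monomials}
For each $a\in\Z$, the character $\chi_q(X_a)$ contains the three distinct monomials
\[
t_{a,1}=Y(\DD X_a)^{-1}\;,\qquad t_{a,2}=Y(\DD X_{a-1})\,Y(X_{a+1})^{-1}\;,\qquad t_{a,3}=Y(X_a)\;.
\]
They satisfy $t_{j,1}\,t_{j+1,2}\,t_{j+2,3}=1$ for all $j\in\Z$.
\end{lemma}

\begin{proof}
The identity is immediate. The monomials are distinct, since their total degrees are $-1$, $0$ and $1$. In view of (F1), it remains to show that $t_{a,2}$ appears.

The product $X_a\otimes X_{a+1}$ has the fundamental module $\DD X_{a-1}$ as a quotient. Were it generated by the product of the highest weight vectors, its simple quotient would have highest monomial $Y(X_a)Y(X_{a+1})$. Hence $p(X_a)<p(X_{a+1})$, by (F3).

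We may write $Y(\DD X_{a-1})=t\,t'$, with monomials $t$ of $\chi_q(X_a)$ and $t'$ of $\chi_q(X_{a+1})$. Suppose that $t'\neq Y(X_{a+1})$. By (F2), $t'$ is right-negative, and all its variables $Y_{j,q^s}$ have $s>p(X_a)$. The monomial $t$ is either $Y(X_a)$ or right-negative. In both cases $t\,t'$ is right-negative, which is impossible. Thus $t'=Y(X_{a+1})$ and $t=t_{a,2}$.
\end{proof}

\begin{corollary}\label{cor:bounds}
Let $N=3$. For any sequence $c$, the module $V=\bigotimes_a X_a^{\otimes b_a}$ satisfies
\[
[V:\one]\leq[M(\beta_c):Z(\m_c)]\;,\qquad \ct(V)\geq D_c\;.
\]
\end{corollary}

\begin{proof}
We have $V\cong\FF(M(\beta_c))$. The first inequality follows from exactness and from parts (1) and (3) of Proposition \ref{prop:functor}.

We now expand $\chi_q(V)=\prod_a\chi_q(X_a)^{b_a}$. Among the $b_a$ factors $\chi_q(X_a)$, choose the monomial $t_{a,r}$ in exactly $c_{a-r+1}$ of them, for $r=1,2,3$. Since the three monomials are distinct, there are $D_c$ such choices in total. Each of them has the product
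\[
\prod_j\big(t_{j,1}\,t_{j+1,2}\,t_{j+2,3}\big)^{c_j}=1\;.
\]
All coefficients are non-negative, and the second inequality follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

For $\g=\mathfrak{sl}_2$, the statement follows from Lemma \ref{lem:rankone} by additivity.

For any other $\g$, take the sequence $c$ of Proposition \ref{prop:three}. The module $V$ of Corollary \ref{cor:bounds} is then a product of $24$ fundamental modules, and
\[
[V:\one]\leq[M(\beta_c):Z(\m_c)]<D_c\leq\ct(V)\;.
\]
Hence, some non-trivial composition factor of $V$ has a positive constant term.

\subsection{Proof of Theorem \ref{thm:A}}

Suppose that $\g=\mathfrak{sl}_2$. A simple module is its own simple $U_i$-subquotient, and its character is a product of sums of the form \eqref{eq:string}. Consecutive terms of each sum differ by a single monomial $A_{i,a}$. Thus the graph is connected.

Suppose now that $\g\neq\mathfrak{sl}_2$. Let $W$ be the non-trivial simple module with $\ct(W)>0$ that was found in the proof of Theorem \ref{thm:B}. By Corollary \ref{cor:isolated}, the graph $\Gamma_W$ is disconnected.

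All spectral parameters in $\chi_q(W)$ lie in $q^\Z$. Choose $\eta_1,\ldots,\eta_k\in\C^\times$ in distinct cosets of $q^\Z$, and let $W_s$ be the twist of $W$ that multiplies spectral parameters by $\eta_s$. The product $V=W_1\otimes\cdots\otimes W_k$ is simple \cite{Ch}. Its monomials factor uniquely as $M_1\cdots M_k$, with $M_s$ a monomial of $\chi_q(W_s)$.

We claim that the set $\{s:M_s=1\}$ is constant along the arrows of $\Gamma_V$. An arrow given by $A_{i,a}^{-1}$, with $a\in\eta_sq^\Z$, changes only the factor $M_s$. If that factor were $1$ at one end of the arrow, it would be $A_{i,a}^{\pm1}$ at the other end. This contradicts Lemma \ref{lem:rankone}, applied with $\Sigma=\eta_sq^\Z$ to the $U_i$-subquotient that contains both ends.

Each of the $2^k$ subsets of $\{1,\ldots,k\}$ occurs as such a set. Therefore, $\Gamma_V$ has at least $2^k$ connected components.

\subsection{Proof of Theorem \ref{thm:C}}

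We take $N=4$, and $c$ and $\m'$ as in Proposition \ref{prop:four}. The quantum affine Schur--Weyl duality for $\mathfrak{sl}_4$ sends $Z(\m')$ to the simple module $W$ whose highest monomial is the product of $Y_{b-a+1,\,q^{a+b}}$ over the segments $[a,b]$ of $\m'$. This is the module in the statement.

By the main theorem of \cite{GV}, the coefficient of a dominant monomial in $\chi_q(W)$ is the sum of the reciprocal multiplicities of $Z(\m')$ at the multisegments of support $\beta_c$ that map to this monomial. Under that map, segments of length $4$ are sent to $1$, and longer segments are sent to $0$. The only such multisegment that maps to $1$ is $\m_c$. Thus
\[
\ct(W)=h_c(Z(\m'))>0
\]
by Proposition \ref{prop:four}, and $\Gamma_W$ is disconnected by Corollary \ref{cor:isolated}.

\end{document}
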